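\documentclass{amsart}
\usepackage{hyperref}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\ini}{in}

\title[Equations for the boundary of nonnegative rank three]{An elementary proof of the equations for the boundary of nonnegative rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eggermont, Horobe\c{t} and Kubjas showed that the ideal of each nontrivial boundary component of the matrices of nonnegative rank at most $3$ is minimally generated by quartics and sextics that form a Gr\"obner basis. Their proof uses invariant theory and a computer calculation. We give a short proof that uses neither. It works for every antidiagonal term order and over every infinite field.
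\end{abstract}

\maketitle

\section{Introduction}

A real $m\times n$ matrix has \textit{nonnegative rank} at most $r$ if it is the product of a nonnegative $m\times r$ matrix and a nonnegative $r\times n$ matrix. Such matrices make up a semialgebraic subset $\mathcal{M}_{m\times n}^r$ of the variety of matrices of rank at most $r$. Its \textit{algebraic boundary} $\overline{\partial\mathcal{M}_{m\times n}^r}$ is the Zariski closure of its topological boundary in that variety. Equations for the boundary matter in statistics, where maximum likelihood estimates for mixture models often lie on it~\cite{KRS}.

For $r=3$, Kubjas, Robeva and Sturmfels~\cite{KRS} listed the irreducible components of the algebraic boundary. A component is \textit{trivial} if it is given by the vanishing of one matrix entry. Their conjecture on the ideals of the other components was proved by Eggermont, Horobe\c{t} and Kubjas, and we reprove it here.

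\begin{theorem}[\cite{EHK}, Theorem 1.1]\label{thm:main}
Let $m\geq4$, $n\geq3$, and let $X$ be a nontrivial irreducible component of $\overline{\partial\mathcal{M}_{m\times n}^3}$. Its prime ideal has a minimal generating set consisting of the $\binom m4\binom n4$ minors of size $4$ and either $\binom n3$ sextics, one for each triple of columns, or $\binom m3$ sextics, one for each triple of rows. With the rows and columns numbered so that $X$ is in normal position, this set is a Gr\"obner basis for the graded reverse lexicographic order.
\end{theorem}

Normal position is the numbering used in~\cite{EHK}, which we recall in Section~\ref{sec:equations}. Example~\ref{ex:position} shows that the last assertion fails for arbitrary numberings.

The proof in~\cite{EHK} has two parts. The generators are found from a $\GL_3$-stable hypersurface in the space of factorizations, using the irreducibility of its equation and the fundamental theorems of invariant theory for $\GL_3$ and $\SL_3$. The Gr\"obner property is then reduced, by the equivariant Buchberger criterion of~\cite{BD}, to a \texttt{Macaulay2} computation in $80$ variables.

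Our proof rests on one observation. The sextics can be written so that their initial monomials are those of the $3\times3$-minors in rows $1,2,4$, multiplied by $x_{13}x_{22}x_{31}$. These three variables occur in the initial monomial of no $4\times4$-minor, and the Gr\"obner property follows by counting monomials. It in turn allows us to invert two $2\times2$-minors, after which the equations just say that an array has rank one. Apart from the list of components, we rely only on linear algebra and the basic properties of initial ideals.

Section~\ref{sec:definitions} fixes notation. In Section~\ref{sec:equations} we write down the sextics and determine the ideal of a component after localization. In Section~\ref{sec:groebner} we prove the Gr\"obner property and deduce Theorem~\ref{thm:main}. Section~\ref{sec:open} discusses other numberings of the rows and columns.

\section{Definitions}\label{sec:definitions}

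Let $k$ be an infinite field; for Theorem~\ref{thm:main} take $\mathbb{R}$ or $\mathbb{C}$. Let $k[x]$ be the polynomial ring in the entries $x_{ij}$ of an $m\times n$ matrix. Let $k[a,b]$ be the polynomial ring in the entries of an $m\times3$ matrix $A$ with rows $a_i$ and a $3\times n$ matrix $B$ with columns $b_j$. The multiplication map $\mu(A,B)=AB$ has the pull-back
\[
\mu^*\colon k[x]\to k[a,b],\qquad x_{ij}\mapsto a_i\cdot b_j=a_{i1}b_{1j}+a_{i2}b_{2j}+a_{i3}b_{3j}.
\]
Its kernel $K$ is homogeneous and contains the $4\times4$-minors. In formulas in $k[a,b]$, a polynomial in the $x_{ij}$ stands for its pull-back.

We write $[I|J]$ for the minor of $(x_{ij})$ with rows $I$ and columns $J$, and $A_I$, $B_J$ for the $3\times3$-minors of $A$ and $B$. Thus $\mu^*[I|J]=A_IB_J$ for triples $I,J$. We abbreviate
\[
d_1=[12|23],\qquad d_2=[12|13],\qquad d_3=[12|12].
\]

An \textit{antidiagonal} of length $t$ is a monomial $x_{i_1j_1}\cdots x_{i_tj_t}$ with $i_1<\dots<i_t$ and $j_1>\dots>j_t$. We say that it \textit{ends} in $x_{i_tj_t}$. A \textit{chain} is a monomial divisible by no antidiagonal of length $2$. A \textit{swap} replaces a factor $x_{ij'}x_{i'j}$ of a monomial, where $i<i'$ and $j<j'$, by $x_{ij}x_{i'j'}$.

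A term order is \textit{antidiagonal} if every swap makes a monomial smaller. The initial monomial of any minor is then its antidiagonal. The graded reverse lexicographic order with $x_{11}>x_{12}>\dots>x_{mn}$ is antidiagonal, because $x_{i'j'}$ is the smallest of the four variables in a swap. From now on we fix an arbitrary antidiagonal order.

The \textit{content} of a monomial is the multiset of its row indices together with the multiset of its column indices.

\begin{lemma}\label{lem:chain}
Every monomial can be turned into a chain by swaps, and a chain is determined by its content. In particular, a chain is the smallest monomial with its content.
\end{lemma}

\begin{proof}
Swaps preserve the content and decrease the monomial, so repeated swapping stops, necessarily at a chain. The factors of a chain can be listed with both indices weakly increasing, and the content determines this list.
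\end{proof}

\section{Equations of a Boundary Component}\label{sec:equations}

We begin with the classification of the components. Let $\mathcal A$ and $\mathcal B$ be the linear spaces of $m\times3$ and $3\times n$ matrices given by
\[
\mathcal A=\{a_{11}=a_{21}=a_{32}=a_{43}=0\},\qquad
\mathcal B=\{b_{11}=b_{22}=b_{33}=0\},
\]
and let $X_{m,n}$ be the Zariski closure of $\mu(\mathcal A\times\mathcal B)$. Its ideal $\I(X_{m,n})$ is prime, since $\mathcal A\times\mathcal B$ is irreducible.

\begin{theorem}[\cite{KRS}, Theorem 6.1]\label{thm:KRS}
After a permutation of the rows and of the columns, every nontrivial irreducible component of $\overline{\partial\mathcal{M}_{m\times n}^3}$ is $X_{m,n}$ or, if $n\geq4$, the transpose of $X_{n,m}$.
\end{theorem}

These two components are the ones in \textit{normal position}. Transposition takes antidiagonal orders to antidiagonal orders, so it is enough to treat $X_{m,n}$.

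\subsection{The sextics}

View the $a_i$ as lines and the $b_j$ as points in the projective plane. Let $p_1$ be the intersection of $a_1$ and $a_2$. Project it through $b_3$ onto $a_3$ to get $p_2$, and through $b_2$ onto $a_4$ to get $p_3$. Let $F$ express that $b_1$, $p_2$, $p_3$ are collinear. In formulas,
\[
p_1=a_1\times a_2,\quad p_2=A_{123}b_3-x_{33}p_1,\quad p_3=A_{124}b_2-x_{42}p_1,\quad F=\det(b_1,p_3,p_2).
\]
This triangle comes from~\cite{MSS} and~\cite[Section 4]{KRS}, and $F$ plays the role of the polynomial $f_{6,3}$ of~\cite{EHK}. We will use the cross product identities
\begin{equation}\label{eq:cross}
a_i\cdot p_1=A_{12i},\qquad \det(p_1,b_j,b_l)=[12|jl].
\end{equation}

\begin{lemma}\label{lem:triangle}
The polynomial $F$ vanishes on $\mathcal A\times\mathcal B$. Conversely, if $F=0$ and $A_{123}A_{124}d_1\neq0$ at a pair $(A,B)$, then $AB\in X_{m,n}$.
\end{lemma}

\begin{proof}
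On $\mathcal A\times\mathcal B$ we have $p_1=(\lambda,0,0)$ with $\lambda=a_{12}a_{23}-a_{13}a_{22}$. Hence $p_2=(0,\lambda a_{31}b_{23},0)$ and $p_3=(0,0,\lambda a_{41}b_{32})$. Since $b_{11}=0$, we get $F=0$.

For the converse, let $g$ be the matrix with columns $p_1,p_2,p_3$. By~\eqref{eq:cross}, $\det g=-A_{123}A_{124}d_1\neq0$ and $a_1\cdot p_1=a_2\cdot p_1=a_3\cdot p_2=a_4\cdot p_3=0$. Thus $Ag\in\mathcal A$. By Cramer's rule, the diagonal entries of $g^{-1}B$ are $\det(b_1,p_2,p_3)$, $\det(p_1,b_2,p_3)$ and $\det(p_1,p_2,b_3)$, divided by $\det g$. The first vanishes because $F=0$, and the others by the definition of $p_3$ and $p_2$. So $g^{-1}B\in\mathcal B$, and $AB=(Ag)(g^{-1}B)\in X_{m,n}$.
\end{proof}

We need two expressions for $F$. The first is suited to localization and the second to initial monomials.

\begin{lemma}\label{lem:F}
Put $y_{32}=x_{32}d_2-x_{31}d_1$ and $y_{42}=x_{42}d_2$. Then
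\[
F=y_{42}A_{123}-y_{32}A_{124}=x_{31}d_1A_{124}-x_{22}d_2A_{134}+x_{12}d_2A_{234}.
\]
\end{lemma}

\begin{proof}
Multilinearity and~\eqref{eq:cross} give
\begin{equation}\label{eq:symmetric}
F=A_{123}A_{124}B_{123}+x_{42}d_2A_{123}-x_{33}d_3A_{124}.
\end{equation}
Substituting $A_{123}B_{123}=x_{31}d_1-x_{32}d_2+x_{33}d_3$ yields the first expression. The first four rows of the matrix $(Ab_2\mid A)$ have determinant zero, which says that $x_{42}A_{123}-x_{32}A_{124}=x_{12}A_{234}-x_{22}A_{134}$. This yields the second.
\end{proof}

For each triple $J\subseteq\{1,\dots,n\}$ define the sextic
\begin{equation}\label{eq:sextic}
f_J=x_{31}d_1\,[124|J]-x_{22}d_2\,[134|J]+x_{12}d_2\,[234|J],
\end{equation}
and let $Q$ be the ideal generated by $K$ and all $f_J$. By Lemma~\ref{lem:F} we have
\begin{equation}\label{eq:pullback}
\mu^*f_J=F\,B_J.
\end{equation}
A factorization of this form is how the sextics are specified, modulo $K$, in~\cite{EHK}. Together with Lemma~\ref{lem:triangle} it shows that $Q\subseteq\I(X_{m,n})$.

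\subsection{The ideal of $X_{m,n}$ after inverting two minors}

We now use the standard device of passing to a Schur complement (compare~\cite{BV}). For $i,j\geq3$ put
\[
y_{ij}=[12i|12j]=x_{ij}d_3-x_{i2}[12|1j]+x_{i1}[12|2j].
\]
With the elements $y_{32}$ and $y_{42}$ from Lemma~\ref{lem:F}, these fill the array
\[
Y=\begin{pmatrix}
y_{32}&y_{33}&\cdots&y_{3n}\\
y_{42}&y_{43}&\cdots&y_{4n}\\
&\vdots&&\vdots\\
&y_{m3}&\cdots&y_{mn}
\end{pmatrix},
\]
whose first column has only two entries. For $i,j\geq3$ we have
\begin{equation}\label{eq:y}
\mu^*y_{ij}=A_{12i}B_{12j},\qquad \mu^*(y_{42}y_{3j}-y_{32}y_{4j})=FB_{12j}=\mu^*f_{12j}.
\end{equation}
Hence every $2\times2$-minor formed from four entries of $Y$ lies in $Q$.

\begin{prop}\label{prop:local}
If $h\in\I(X_{m,n})$, then $(d_2d_3)^Nh\in Q$ for some $N$.
\end{prop}

\begin{proof}
Let $S=k[x][1/(d_2d_3)]$. Let $C$ be the subalgebra generated by $1/(d_2d_3)$ and those $x_{ij}$ whose position $(i,j)$ does not occur in $Y$. Over $C$, the passage from the remaining $x_{ij}$ to the $y_{ij}$ is a triangular change of variables with the units $d_2$ and $d_3$ on the diagonal. So $S$ is the polynomial ring $C[y]$ in the entries of $Y$.

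Consider the $C$-algebra map $\psi\colon S\to C[u_3,\dots,u_m,v_2,\dots,v_n]$ with $y_{ij}\mapsto u_iv_j$. A swap applied to a monomial in the entries of $Y$ does not leave $Y$. By Lemma~\ref{lem:chain}, every element of $S$ is therefore congruent, modulo the $2\times2$-minors of $Y$, to a $C$-linear combination of chains in the $y_{ij}$, and $\psi$ sends distinct chains to distinct monomials. Thus these minors generate $\ker\psi$, and $\ker\psi\subseteq QS$. It remains to show that $\psi(h)=0$.

Give the variables of $C$ values in $k$ with $d_1d_2d_3\neq0$, and give the $u_i,v_j$ nonzero values. The equations $y_{ij}=u_iv_j$ then determine a matrix $M$, and $\psi(h)$ takes the value $h(M)$. The Schur complement of the upper left $2\times2$ block of $M$ is $(y_{ij}/d_3)_{i,j\geq3}$, which has rank $1$. So $M$ has rank $3$, and we may write $M=AB$. Now~\eqref{eq:y} with $j=3$ gives $A_{123}A_{124}B_{123}\neq0$ and $F=0$. By Lemma~\ref{lem:triangle}, $M\in X_{m,n}$, so $h(M)=0$. Hence $\psi(h)$ vanishes on a nonempty Zariski open set, and is zero because $k$ is infinite.
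\end{proof}

\section{Gr\"obner Basis}\label{sec:groebner}

The following theorem provides the Gr\"obner basis, and it will also remove the factor $(d_2d_3)^N$ from Proposition~\ref{prop:local}.

\begin{theorem}\label{thm:groebner}
For every antidiagonal term order, the $4\times4$-minors and the sextics $f_J$ form a Gr\"obner basis of $Q$.
\end{theorem}

Call a monomial \textit{standard} if no antidiagonal of length $4$ divides it. Every variable $x_{ij}$ in such an antidiagonal has $i+j\geq5$. So multiplication by
\[
\omega=x_{13}x_{22}x_{31}
\]
takes standard monomials to standard monomials. For $i=3,4$, let $E_i$ be the set of standard monomials divisible by an antidiagonal of length $3$ in rows $1,2,i$.

\begin{lemma}\label{lem:initial}
We have $\ini(f_J)=\omega\cdot\ini([124|J])$.
\end{lemma}

\begin{proof}
Let $J=\{i<j<l\}$. The initial monomials of the three summands in~\eqref{eq:sextic} are $x_{13}x_{4i}$ times
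\[
x_{1l}x_{22}\cdot x_{2j}x_{31},\qquad x_{1l}x_{22}\cdot x_{21}x_{3j},\qquad x_{12}x_{2l}\cdot x_{21}x_{3j}.
\]
Since $j>1$ and $l>2$, each arises from the previous one by a swap. So the first is the largest.
\end{proof}

The next lemma follows from the classical Gr\"obner bases of determinantal ideals~\cite{St,HT}. We include a direct proof, which is the coloring argument of Sturmfels and Sullivant~\cite[Section 4]{SS} (see also~\cite{SU}) written in coordinates.

\begin{lemma}\label{lem:color}
Let $h\in k[x]$ have a standard initial monomial $w$. Then $\mu^*h\neq0$. If $A_{123}$ divides $\mu^*h$, then $w\in E_3$.
\end{lemma}

\begin{proof}
Color each variable of $w$ by the greatest length of an antidiagonal that divides $w$ and ends in that variable. The colors lie in $\{1,2,3\}$, and the two variables of an antidiagonal of length $2$ get different colors. So sorting by color gives a factorization $w=w_1w_2w_3$ into pairwise coprime chains.

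Let $\varphi_s$ be the substitution $x_{ij}\mapsto a_{is}b_{sj}$, and put $W=\varphi_1(w_1)\varphi_2(w_2)\varphi_3(w_3)$. For a monomial $z$ of $h$, the pull-back $\mu^*z$ is the sum of the products $\varphi_1(z_1)\varphi_2(z_2)\varphi_3(z_3)$ over all ways of distributing the factors of $z$ among $z_1,z_2,z_3$. If such a product equals $W$, then each $z_s$ has the content of $w_s$, so $z_s\geq w_s$ by Lemma~\ref{lem:chain}. As $z\leq w$, this forces $z_s=w_s$ for all $s$. Only one distribution achieves this, since the $w_s$ are coprime. Hence $W$ occurs in $\mu^*h$ with the leading coefficient of $h$, and $\mu^*h\neq0$.

If $A_{123}$ divides $\mu^*h$, then every monomial of $\mu^*h$, in particular $W$, is divisible by $a_{13}$, $a_{23}$ or $a_{33}$. So some variable in the first three rows has color $3$, which means that $w\in E_3$.
\end{proof}

Lemma~\ref{lem:initial} concerns rows $1,2,4$ and Lemma~\ref{lem:color} concerns rows $1,2,3$. The last lemma connects them.

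\begin{lemma}\label{lem:shift}
There is a degree-preserving injection $E_3\to E_4$.
\end{lemma}

\begin{proof}
It suffices to inject $E_3\setminus E_4$ into $E_4\setminus E_3$. Given $w\in E_3\setminus E_4$, let $c$ be maximal such that $x_{1l}x_{2c}$ divides $w$ for some $l>c$. Call $x_{ij}$ a \textit{left} variable if $i\geq3$ and $j<c$. The left variables of $w$ form a chain, since $w$ is standard. Some of them lie in row $3$ and none in row $4$, since $w\in E_3\setminus E_4$.

Let $\tilde w$ arise from $w$ by replacing every left factor $x_{3j}$ by $x_{4j}$. The left variables of $\tilde w$ still form a chain. Suppose that an antidiagonal of length $4$ divides $\tilde w$. It does not divide $w$, so it contains a left variable $x_{4j}$. If it contains a variable below row $4$, that variable is also left. Otherwise it equals $x_{1j_1}x_{2j_2}x_{3j_3}x_{4j}$ with $j_3<j_2\leq c$, and $x_{3j_3}$ is left. In both cases two left variables of $\tilde w$ form an antidiagonal, a contradiction.

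So $\tilde w$ is standard. It has the same index $c$ as $w$, and it has left variables in row $4$ but none in row $3$. Hence $\tilde w\in E_4\setminus E_3$, and $w$ is recovered by moving these variables back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groebner}]
By Lemma~\ref{lem:color}, $\ini(K)$ contains no standard monomial, so the $4\times4$-minors form a Gr\"obner basis of $K$. For any homogeneous ideal $L\supseteq K$, the number of standard monomials of degree $e$ in $\ini(L)$ is therefore $\dim(L/K)_e$.

Let $P$ be the ideal generated by $K$ and the minors $[123|J]$. For $h_J\in k[x]$, equation~\eqref{eq:pullback} gives
\[
\mu^*\Big(\sum_J h_J\,[123|J]\Big)=A_{123}\sum_J h_JB_J,\qquad
\mu^*\Big(\sum_J h_Jf_J\Big)=F\sum_J h_JB_J.
\]
If the first expression is zero, then so is the second. Hence $[123|J]\mapsto f_J$ defines a surjection of $k[x]$-modules $P/K\to Q/K$, which raises degrees by $3$. The first formula and Lemma~\ref{lem:color} also show that all standard monomials in $\ini(P)$ lie in $E_3$. Writing $E_i(e)$ for the part of $E_i$ of degree $e$, we obtain from Lemma~\ref{lem:shift} that for all $e\in\mathbb{Z}$
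\[
\dim(Q/K)_{e+3}\leq\dim(P/K)_e\leq|E_3(e)|\leq|E_4(e)|.
\]
On the other hand, $\omega E_4(e)$ consists of $|E_4(e)|$ standard monomials of degree $e+3$. By Lemma~\ref{lem:initial}, each is divisible by some $\ini(f_J)$. So these are all the standard monomials of degree $e+3$ in $\ini(Q)$. Every monomial of $\ini(Q)$ is thus divisible by the initial monomial of a $4\times4$-minor or of a sextic $f_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $x_{12}$ and $x_{21}$ occur in no antidiagonal of length $4$ and in no $\ini(f_J)$. By Theorem~\ref{thm:groebner}, $\ini(d_3)=x_{12}x_{21}$ is a nonzerodivisor modulo $\ini(Q)$. Hence $d_3$ is a nonzerodivisor modulo $Q$.

Let $\tau$ exchange the row indices $3,4$ and the column indices $2,3$ of $(x_{ij})$, and correspondingly exchange $a_3$ with $a_4$ and $b_2$ with $b_3$. Then $\tau$ commutes with $\mu^*$ and exchanges $d_2$ with $d_3$, and $\tau F=-F$ by~\eqref{eq:symmetric}. By~\eqref{eq:pullback} we have $\tau f_J\equiv\pm f_{\tau J}$ modulo $K$, so $\tau Q=Q$. Hence $d_2$ is a nonzerodivisor modulo $Q$ as well. Proposition~\ref{prop:local} now gives $\I(X_{m,n})=Q$.

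By Theorem~\ref{thm:groebner}, the minors and sextics form a Gr\"obner basis of $\I(X_{m,n})$, and in particular they generate it. The minors have distinct initial monomials, so they are linearly independent. The sextics have distinct standard initial monomials, so they are linearly independent modulo the ideal $K$ of the minors. The generating set is therefore minimal. By Theorem~\ref{thm:KRS}, the result for the other components follows by renumbering and transposing.
\end{proof}

\section{Open Problems}\label{sec:open}

Minimal generation does not depend on how the rows and columns are numbered. Our proof of the Gr\"obner property does, since it uses that $\omega$ lies in the upper left corner. The property itself can fail for other numberings.

\begin{ex}\label{ex:position}
Let $X'$ arise from $X_{7,4}$ by exchanging columns $1$ and $4$, and keep the term order fixed. Grade $k[x]$ by content. Each sextic generator of $\I(X')$ is homogeneous, involves only the first four rows, and has positive degree in column $4$. A nonzero homogeneous element of $\I(X')$ of total degree at most $6$ either lies in $K$ or has the content of one of these sextics. In both cases its initial monomial lies in $(x_{14},x_{24},x_{34},x_{44})$, an ideal of codimension $4$. But $X'$ is a proper subvariety of the irreducible variety of $7\times4$ matrices of rank at most $3$, so it has codimension at least $5$. Hence every Gr\"obner basis of $\I(X')$ for this order has an element of degree at least $7$.
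\end{ex}

\begin{question}
For a fixed antidiagonal order, what are the initial ideals of the components that are not in normal position? Are they generated in degrees bounded independently of $m$ and $n$?
\end{question}

\end{document}
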